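# Threshold contagion on geometric inhomogeneous random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study threshold contagion on geometric inhomogeneous random graphs (GIRGs). The infection starts in a ball, and a vertex $v$ becomes infected once at least $q\deg(v)^\theta$ of its neighbours are infected. The case $\theta=1$ is the cascade model of Granovetter, Morris and Watts, while bootstrap percolation corresponds to $\theta=0$. For dimension $d\ge2$, large constant average degree and $q\le1/3$, we determine the phase diagram in $\theta\in(0,1]$, the degree exponent and the long-range exponent, apart from the phase boundaries. The time needed to infect a region with $n$ vertices is doubly logarithmic, polylogarithmic, a small power of $n$, or of order $n^{1/d}$. All four phases occur in graphs with doubly logarithmic distances. The third phase arises because uninfected hubs shield their surroundings. We also show that the contagion threshold tends to its largest possible value $1/2$ as the average degree grows.

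## 1. Introduction

How a local change of behaviour becomes a global one is a basic question about real networks. A virus may pass along a single contact, but people tend to adopt a belief, a convention or a technology only when a sufficient share of their contacts has done so. The standard model for this is the threshold model of Granovetter [15], Morris [22] and Watts [24]. Centola and Macy [9] argued that such *complex contagions* need overlapping neighbourhoods and gain little from long ties, so that they can be slow even in a small world.

To examine this claim one needs a network model with hubs, long edges and clustering. *Geometric inhomogeneous random graphs* (GIRGs) [6] have all three. Their degrees follow a power law with exponent $\beta$, and a second exponent $\alpha$ controls the number of long edges. For $2<\beta<3$ their distances are doubly logarithmic [7].

Koch and Lengler [18] asked how the geometry of these graphs affects spreading processes. They treated bootstrap percolation, in which all vertices have the same threshold, and showed that for $2<\beta<3$ a supercritical local infection reaches a linear number of vertices in $O(\log\log n)$ rounds. In that process hubs are the easiest vertices to infect. If thresholds grow with the degree, then hubs are hard to infect, and while uninfected they raise the thresholds of their neighbours. Adding an edge can then slow the process down.

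### 1.1. Our contribution

We analyse thresholds $q\deg(v)^\theta$, where $\deg(v)$ is the actual degree, for all $\theta\in(0,1]$, $\alpha>1$ and $\beta>2$.

Theorem 1 concerns the existence of a global cascade. For proportional thresholds in dimension $d\ge2$, the critical value of $q$ tends to $1/2$ as the average degree grows, regardless of hubs and long edges.

Our main result, Theorem 2, classifies the speed. There are four phases, separated by the surfaces

$$\theta=3-\beta,\qquad \theta=(\beta-1)(3-\beta),\qquad \alpha=2,\qquad \alpha=\frac{\beta-1}{\beta-2}.$$

The behaviour found in [18] persists only for $\theta<3-\beta$. In the slowest phase the infection moves at bounded speed, as it would on a lattice.

One phase occurs only for proportional thresholds. There the infection needs hubs to travel quickly. To infect a hub, it must first infect a large part of the hub's neighbourhood, and to do that quickly it needs smaller hubs inside this neighbourhood. After boundedly many repetitions, the uninfected hubs have raised the local thresholds so much that growth stops. The resulting infection time is polynomial, with an exponent that depends on the average degree.

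### 1.2. Related work

Constant thresholds were studied on Chung–Lu graphs [1], hyperbolic random graphs [8], GIRGs [18] and Kleinberg's small world [12].

For proportional thresholds on the configuration model, Lelarge [21] showed under moment conditions that the contagion threshold is $\sup\{q:\mathbb E[D(D-1);D<1/q]>\mathbb E D\}$, where $D$ is the degree. This value is at most $1/3$, and it tends to $0$ for mixed Poisson degrees as their mean is scaled up. Detering, Meyer-Brandis, Panagiotou and Ritter [11] considered non-geometric graphs with thresholds that are a power of the expected degree. They found a critical exponent, equal to $3-\beta$ in the symmetric case, above which small shocks stay small. On GIRGs of large average degree, we find that the cascade survives beyond this exponent but becomes slower. Majority dynamics on GIRGs has been studied by simulation and in a mean-field model [4]. We know of no earlier rigorous analysis of degree-dependent thresholds on geometric scale-free graphs.

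The closest result in spirit is due to Komjáthy, Lapinskas, Lengler and Schaller [19]. They found four growth regimes for first passage percolation with costs that depend on expected degrees. In their process one infected neighbour suffices, and their phase boundaries differ from ours.

Several ideas in our proofs come from earlier work. The bound $1/2$ is due to Morris [22], and the growth of large balls is familiar from threshold growth models [16]. The route through increasing and then decreasing weights is from [18]. Our recursion adapts Biskup's hierarchy [5]; see also [19]. Lemma 4 is a greedy lattice animal estimate [10], used as in [14] and in place of the renormalisation of [3]. Detours around bad regions follow [2].

## 2. Model and notation

### 2.1. Graph model

We use the infinite version of the model. Fix $d\ge1$, $\alpha\in(1,\infty)$, $\beta>2$ and $\lambda>0$.

**Positions and weights.** The positions $x_v$ form a Poisson process of intensity $\lambda$ on $\mathbb R^d$. The weights $w_v$ are independent copies of a variable $W$ with $\Pr[W\ge w]=w^{1-\beta}$ for $w\ge1$.

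**Edges.** Given the vertex set $V$, each pair $u,v$ is joined independently with probability $\varphi(w_uw_v/|x_u-x_v|^d)$. Here $|\cdot|$ is the Euclidean norm, and $\varphi:(0,\infty)\to(0,1)$ is non-decreasing with

$$c_1\min\{s^\alpha,1\}\le\varphi(s)\le c_2\min\{s^\alpha,1\}\tag{1}$$

for some $c_1,c_2>0$. Examples are $1-e^{-s^\alpha}$ and $s^\alpha/(1+s^\alpha)$. We call the resulting graph $G$. Its average degree is proportional to $\lambda$.

### 2.2. Localised threshold contagion

Fix $q>0$ and $\theta\in(0,1]$, and let

$$r(v):=\max\{1,\ q\deg(v)^\theta\}.$$

In round $0$ the vertices in the *source region* $B_0=B(0,\rho)$ are infected. In each later round, every vertex $v$ with at least $r(v)$ previously infected neighbours becomes infected. Nobody recovers. Enlarging the initial set can only make infections earlier.

Let $\Lambda_n:=B(0,n^{1/d})$. Let $S(n)$ be the first round in which a vertex outside $\Lambda_n$ is infected. For $\varepsilon\in(0,1)$, let $T_\varepsilon(n)$ be the first round in which at least a $(1-\varepsilon)$-fraction of the vertices in $\Lambda_n$ is infected.

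### 2.3. Asymptotic expressions and further notation

All parameters, including $\lambda$ and $\rho$, are fixed as $n\to\infty$. "Whp" means with probability tending to $1$. The letters $c,C$ denote positive constants that may change from line to line and may depend on all parameters unless we say otherwise. For a ball or cube $Q$, we write $kQ$ for its concentric dilation by the factor $k$.

## 3. Main results

Put

$$\alpha_*:=\frac{\beta-1}{\beta-2},\qquad \theta_*:=(\beta-1)(3-\beta)=1-(\beta-2)^2 .$$

For $\theta=1$, the *contagion threshold* $q_c(\lambda)$ is the supremum of all $q$ for which some source region infects infinitely many vertices with positive probability.

**Theorem 1.**

*(i) For all parameters, $q_c(\lambda)\le1/2$.*

*(ii) If $d\ge2$, then $q_c(\lambda)\to1/2$ as $\lambda\to\infty$.*

*(iii) If $d=1$, $\alpha>\max\{2,\alpha_*\}$ and $\theta>\theta_*$, then for all $q,\lambda,\rho$, almost surely only finitely many vertices are infected.*

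**Theorem 2.** *Let $d\ge2$, $q\le1/3$ and $\varepsilon\in(0,1)$. For every sufficiently large $\lambda$, and then every sufficiently large $\rho$, there are $c,C>0$ such that for all large $n$ the following holds with probability at least $1-\varepsilon$.*

*(I) If $\theta<3-\beta$, then*
$$c\log\log n\le T_\varepsilon(n)\le C\log\log n.$$

*(II) Suppose that $\theta>3-\beta$ and that one of the following holds: (A) $\alpha<2$; (B) $\alpha<\alpha_*$ and $\theta<1$; (C) $\theta<\theta_*$. Then*
$$c\log n/\log\log n\le T_\varepsilon(n)\le(\log n)^C.$$

*(III) If $\theta=1$ and $2<\alpha<\alpha_*$, then*
$$n^c\le T_\varepsilon(n)\le n^\varepsilon.$$

*(IV) If $\alpha>\max\{2,\alpha_*\}$ and $\theta>\theta_*$, then*
$$cn^{1/d}\le T_\varepsilon(n)\le Cn^{1/d}.$$

*The four lower bounds hold whp for all $d\ge1$ and all $q,\lambda,\rho>0$.*

These cases cover all $(\alpha,\beta,\theta)$ off the four surfaces listed in Section 1.1. For proportional thresholds, the time is polylogarithmic if $\alpha<2$, polynomial if $2<\alpha<\alpha_*$, and linear in the distance if $\alpha$ exceeds both values. In (III) the exponent is positive for every $\lambda$ and tends to $0$ as $\lambda\to\infty$. It is therefore not a function of $\alpha,\beta,d$ alone.

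### 3.1. Outline

**Local growth.** A vertex on the boundary of a large infected ball has almost half of its neighbours inside. The ball therefore grows, except near rare defects, and for $d\ge2$ the infection can go around these (Section 5.1).

**Jumps.** There are three ways to cross a region of volume $Y$ in one round (Section 5.2):

- There are about $Y^{2-\alpha}$ long edges between vertices of bounded weight.
- The heaviest vertex has weight $w\approx Y^{1/(\beta-1)}$, and it has about $Y^{1-\alpha/\alpha_*}$ distant neighbours of bounded weight.
- For $\beta<3$, the same vertex has about $Y^{3-\beta}$ distant heavy neighbours. This exceeds its threshold if $\theta<\theta_*$.

Using any of these recursively gives the upper bounds in (II) and (III).

**Obstructions.** If all three kinds of jump are rare, the speed is bounded (Section 5.3). The shielding effect behind (III) is proved in Section 5.4.

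### 3.2. Additional remarks

The assumptions $q\le1/3$ and $\varphi<1$ ensure that a single infected neighbour can, with small but positive probability, start a new local outbreak. They are used only for the upper bounds in (II) and (III). Some lower bound on $\lambda$ is necessary, since for $\beta>3$ and small $\lambda$ all components of $G$ are finite.

## 4. Preliminaries

### 4.1. Tools

We use the Chernoff and Hoeffding bounds freely. By the Mecke formula [20], the expectation of a sum over $k$-tuples of distinct vertices equals an integral over $k$ *added* vertices, which receive random edges in the usual way.

We also use Finner's inequality [13]. If events $E_1,\dots,E_k$ are functions of independent random variables, and each variable affects at most two of them, then $\Pr[\bigcap E_i]\le\prod\Pr[E_i]^{1/2}$.

Two sites of $\mathbb Z^k$ are *$*$-adjacent* if their $\ell_\infty$-distance is $1$. Paths are nearest-neighbour paths. A finite set *encloses* $x$ if it contains $x$ or separates $x$ from infinity.

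**Lemma 3.** *Let $k\ge2$, and let $F\subseteq\mathbb Z^k$ have finite $*$-components, none of which encloses $x$ or $y$. Let $P$ be a path from $x$ to $y$. Then some path from $x$ to $y$ avoids $F$ and uses only sites of $P$ and $*$-neighbours of components that meet $P$.*

*Proof.* For a finite $*$-connected set, those of its $*$-neighbours that it does not enclose form a connected set [17, Lemma 2.23], [23]. Follow $P$ until it first meets a component. The preceding site belongs to this outer boundary, and so does the site after the last visit of $P$ to the component. Join these two sites along the boundary, which avoids $F$, and continue. ∎

A *cube of level $\ell$* is a cube of the grid $2^\ell\mathbb Z^d$. A random family $\mathcal B$ of cubes is *$\chi$-sparse* if

$$\Pr[\mathcal Q\subseteq\mathcal B]\le2^{-\chi\ell|\mathcal Q|}$$

for every $\ell$ and every finite set $\mathcal Q$ of cubes of level $\ell$. No independence between levels is required. If $\{Q\in\mathcal B\}$ depends only on the graph induced on $3Q$ and has probability at most $2^{-\chi\ell}$, then $\mathcal B$ is $3^{-d}\chi$-sparse.

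Given $H\ge1$ and $\delta_0>0$, call the closed sets $HQ$ with $Q\in\mathcal B$ *obstacles*. Let $\mathcal A(x,R)$ be the following event: for every positive $D\ge R$ and every curve of length at most $D$ starting at $x$, the obstacles met by the curve have total diameter at most $\delta_0D$.

**Lemma 4.** *Let $\chi\in(0,1]$, $H\ge1$ and $\delta_0,\varepsilon_0>0$. If $\ell_0$ is large enough, then every $\chi$-sparse family with levels at least $\ell_0$ satisfies*
$$\Pr[\neg\mathcal A(x,R)]\le\varepsilon_0\min\{1,R^{-\chi/18}\}\quad\text{for all }x\text{ and all }R\ge0.$$

*Proof.* Put $m_\ell=2^{\chi\ell/(2d)}$. Let $F_{\ell,k}$ be the event that some curve from $x$ of length at most $k2^\ell m_\ell$ meets $k$ obstacles of level $\ell$. List the corresponding cubes in the order in which they are met. Starting from the cube of $x$, the increments of their grid coordinates have total $\ell_1$-norm at most $Ckm_\ell$, where $C=C(d,H)$. There are at most $(C'm_\ell)^{dk}$ such lists, so $\Pr[F_{\ell,k}]\le2^{-\chi\ell k/3}$ for large $\ell$.

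Choose $\ell_0$ with $\sum_{\ell\ge\ell_0}H\sqrt d/m_\ell\le\delta_0$. If $\mathcal A(x,R)$ fails, then for some $\ell$ the offending curve meets $k>D/(2^\ell m_\ell)$ obstacles of level $\ell$. Thus $F_{\ell,k}$ holds, and $2^{3\ell k}\ge k2^\ell m_\ell\ge R$. The failure probability is therefore at most
$$\min\{1,R^{-\chi/18}\}\sum_{\ell\ge\ell_0}\sum_{k\ge1}2^{-\chi\ell k/6}.$$
The sum tends to $0$ as $\ell_0\to\infty$. ∎

### 4.2. Basic properties of GIRGs

The neighbours of an added vertex of weight $w$ form a Poisson process. Their expected number is $\kappa\lambda w$, where $\kappa:=\mathbb E[W]\int\varphi(|x|^{-d})\,dx$. Weights in a set $J$ account for the fraction $\mathbb E[W;W\in J]/\mathbb E[W]$ of this mean. After scaling displacements by $w^{-1/d}$, the normalised intensity is rotation invariant and does not depend on $w$ or $\lambda$.

Integrating (1) gives, for $0\le\zeta\le\alpha-1$,

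$$\int_{|x|^d\ge Y}\varphi(ww'/|x|^d)\,dx\le Cww'(ww'/Y)^\zeta.\tag{2}$$

Hence, for $0<\zeta<\zeta_*:=\min\{\alpha-1,\beta-2\}$, an added vertex of weight $w$ satisfies

$$\mathbb E\big[\text{number of neighbours at distance}\ge Y^{1/d}\big]\le Cw(w/Y)^\zeta.\tag{3}$$

## 5. Evolution of the process

We say that the process *fills $\Lambda_n$ in time $t(n)$* if for every $\varepsilon$, all large $\lambda$ and then all large $\rho$, we have $\Pr[T_\varepsilon(n)\le t(n)]\ge1-\varepsilon/2$ for all large $n$. Constants in $t(n)$ may depend on $\varepsilon$ and $\lambda$. By Markov's inequality, it suffices to show that the expected fraction of uninfected vertices in $\Lambda_n$ is at most $\varepsilon^2/4$ at time $t(n)$.

### 5.1. Local growth

Let $d\ge2$ and $q<1/2$. Choose $\xi\in(0,1/100)$ with $q(1+3\xi)\le\frac12-2\xi$. Choose a compact interval $J\subset(1,\infty)$ with $\mathbb E[W;W\notin J]\le\min\{\xi,\varepsilon^2/8\}$. Vertices with weight in $J$ are *light*.

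For a unit vector $e$, let
$$\Gamma_e:=\{y:|y|\le1/\delta,\ \langle y,e\rangle\ge\delta\}.$$
We take $\delta$ so small that an added light vertex $v$ has in expectation at least $(\frac12-\xi)\kappa\lambda w_v$ light neighbours in $x_v+\Gamma_e$. Let $\mathcal E$ be a finite $\delta^2/4$-net of the unit sphere. None of these choices depends on $\lambda$.

A light vertex $v$ is *regular* if $\deg(v)\le(1+2\xi)\kappa\lambda w_v$ and, for every $e\in\mathcal E$, it has at least $(\frac12-2\xi)\kappa\lambda w_v$ light neighbours in $x_v+\Gamma_e$.

Put $\ell_0=\lceil\sqrt\lambda\rceil$ and $L=2^{\ell_0}$. Cubes of level $\ell_0$ are called *boxes* and are identified with their centres. A box is *good* if it contains a light vertex and all light vertices within distance $2\sqrt dL$ of its centre are regular. Otherwise it is *bad*. A box is *active* if all its light vertices are infected. We take $\rho$ so large that $B_0$ contains a box $o$ at the origin.

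**Lemma 5.** *For large $\lambda$, an active good box activates all adjacent boxes within $CL$ rounds. This remains true if non-light vertices and edges are added to $G$, provided that each light vertex within distance $2\sqrt dL$ of its centre gains at most $\xi\kappa\lambda$ neighbours.*

*Proof.* Suppose that all light vertices in $B(x,s)$ are infected, where $s\ge2\delta^{-3}$. Let $v$ be a regular vertex at distance $D\in(s,s+\delta/2]$ from $x$. Choose $e\in\mathcal E$ within $\delta^2/4$ of the direction from $x_v$ to $x$. For $y\in\Gamma_e$,
$$|x_v+y-x|^2\le D^2-\tfrac32D\delta+\delta^{-2}\le(D-\delta/2)^2\le s^2.$$
So $v$ has at least $(\frac12-2\xi)\kappa\lambda w_v$ infected neighbours. Its degree is at most $(1+3\xi)\kappa\lambda w_v$, so it becomes infected. Apply this repeatedly, starting with the ball inscribed in the box. ∎

Because of hubs and long edges, bad boxes are correlated at all distances. The next lemma controls these correlations.

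**Lemma 6.** *There are $\chi>0$ and an odd integer $H$, both independent of $\lambda$, such that for large $\lambda$ the bad boxes are covered by the obstacles of a $\chi$-sparse family with levels at least $\ell_0$.*

*Proof.* Constants in this proof do not depend on $\lambda$. Fix $m\in(1,\min\{\alpha,\beta-1\})$ and put $\chi_1=d(m-1)/3$. We use three types of cubes.

*Type 1* consists of the cubes $Q$ of level $\ell\ge\ell_0$ with $\sum_{u\in Q}w_u^\alpha>2^{\ell(d\alpha-\chi_1)}$. Since $(\sum w_u^\alpha)^{m/\alpha}\le\sum w_u^m$, Markov's inequality bounds the probability of this by $C\lambda2^{-2\chi_1\ell}\le2^{-\chi_1\ell}$. Cubes of the same level are independent.

*Type 2* consists of the boxes that contain no light vertex, or contain a light vertex $v$ with one of two defects: more than $(1+\xi)\kappa\lambda w_v$ neighbours within distance $L$, or too few light neighbours in some $x_v+\Gamma_e$. This depends only on the graph induced on $3Q$ and has probability at most $C\lambda L^de^{-c\lambda}\le2^{-\ell_0}$.

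*Type 3* consists of the boxes containing a light vertex $v$ that has more than $\xi\kappa\lambda$ neighbours at distance greater than $L$, and that lies in $3Q$ for no $Q$ of type 1. Condition on $V$. A light vertex in such a position has in expectation at most $C2^{-\chi_1\ell}$ neighbours at distance in $(2^{\ell-1},2^\ell]$, for each $\ell>\ell_0$. These bounds sum to at most $1$. Its box is not of type 1, so it contains at most $L^{d\alpha}$ vertices. Hence a box is of type 3 with conditional probability at most $L^{d\alpha}e^{-c\lambda}\le2^{-2\ell_0}$. Each edge affects at most two boxes, so this family is $1$-sparse by Finner's inequality.

If $k$ given boxes all belong to the union of the three families, then at least $k/3$ of them have the same type. A union bound over at most $3\cdot2^k$ choices shows that the union is sparse. Every irregular light vertex lies in $3Q$ for one of our cubes $Q$, so a suitable $H=H(d)$ works. ∎

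A box is *$R$-deep* if a path of good boxes starts at it and reaches distance $R$. It is *deep* if this holds for all $R$.

**Lemma 7.** *(a) A given box is deep with probability at least $1-\varepsilon_\lambda$, where $0<\varepsilon_\lambda\to0$ as $\lambda\to\infty$.*

*(b) Let $\lambda$ be large and $R\ge L$. For any boxes $x,y$, the probability that both are $R$-deep but are not joined by a path of at most $C(|x-y|+R^d)$ good boxes is at most $CR^{-c}$.*

*Proof.* Apply Lemmas 4 and 6 with $\delta_0=1/(400d)$. We first draw two consequences from $\mathcal A(x,R)$.

*Clusters are small.* A *cluster* is a component of the union of all obstacles. Consider a chain of distinct, consecutively intersecting obstacles that starts at distance $D$ from $x$ and has total diameter $\Sigma$. A curve from $x$ of length $D+\Sigma$ meets all of them, so $\Sigma\le2\delta_0\max\{D,R\}$. Thus a cluster at distance $D$ has diameter at most $4\delta_0\max\{D,R\}$. In particular, suppose that part of a cluster encloses a box within distance $D\ge R$ of $x$, in the whole lattice or in a coordinate plane. Then this cluster has diameter at most $8\delta_0D$.

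It follows that no $R$-deep box within distance $20dR$ of $x$ is enclosed by a $*$-component of bad boxes. By Lemma 3, any two such boxes are joined by a good path inside $B(x,CR)$, and hence by a good path with at most $CR^d$ boxes.

*Detours in a plane are short.* Take an axis-parallel segment of length $D\ge R$ starting at $x$, and a coordinate plane containing it. The obstacles cut squares out of this plane. Keep the inclusion-maximal squares in those planar components that meet the segment, and let $\Sigma$ be their total diameter. The segment and the boundaries of these squares form a connected graph, which can be traversed by a curve of length at most $2(D+4\Sigma)$. Hence $\Sigma\le4\delta_0D$. A planar component that encloses a box on the first half of the segment must meet the segment, by the diameter bound above. So the enclosed boxes on the first half have total length at most $4\delta_0D$.

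On $\mathcal A(x,0)$, the box $x$ is not enclosed in the plane, and there are unenclosed boxes arbitrarily far along the line. Lemma 3 gives (a).

For (b), let $x=x_0,\dots,x_d=y$ change one coordinate at a time. With probability at least $1-CR^{-c}$, all events $\mathcal A(x_i,R)$ hold. On a leg of length $D\ge10R$, there are boxes within distance $R$ of either end that are not enclosed in the plane. Lemma 3, applied in the plane, joins them by a good path with at most $CD$ boxes. In particular, both are $R$-deep. The first part of the proof joins these paths to each other and to $x$ and $y$. ∎

Let $N_y$ be the number of vertices in box $y$. For any event $F$, the Cauchy–Schwarz inequality gives

$$\mathbb E[N_y\mathbf 1_F]\le2\lambda L^d\sqrt{\Pr[F]}.\tag{4}$$

By (4) and the choice of $J$, the process fills $\Lambda_n$ in time $t(n)$ provided that

$$\max_{y\text{ meeting }\Lambda_n}\Pr\big[o,y\text{ are deep, and }y\text{ is not active in round }t(n)\big]\to0.\tag{5}$$

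**Proposition 8.** *If $d\ge2$ and $q<1/2$, then the process fills $\Lambda_n$ in time $Cn^{1/d}$.*

*Proof.* Lemma 5 and Lemma 7(b) with $R=\log n$ give (5). ∎

### 5.2. Lower bounds on the speed

**Proposition 9.** *If $\theta<3-\beta$, then the process fills $\Lambda_n$ in time $C\log\log n$.*

*Proof.* Constants in this proof do not depend on $\lambda$. Choose $\gamma>1$ with $\nu:=2-\beta+1/\gamma>\gamma\theta$. Put $w_i=2^{\gamma^i}$ and $s_i^d=w_i^{1+1/\gamma}$. Let $U_i(x)$ be the set of vertices in $B(x,s_i)$ with weight in $[w_i,2w_i]$.

Suppose that $|i-j|\le1$ and $|x-y|\le s_{\max\{i,j\}}$. Since $w_iw_j\ge s_{\max\{i,j\}}^d$, a vertex $v\in U_j(y)$ has in expectation at least $c\lambda w_i^\nu$ neighbours in $U_i(x)$. If $\deg(v)\le4\kappa\lambda w_j+1$, then its threshold is at most $C\lambda^\theta w_i^{\gamma\theta}$, which is much smaller for large $\lambda$. So $U_i(x)$ infects all of $U_j(y)$ in one round, even if one vertex is added to the graph, except with probability $C\lambda w_i^C\exp(-c\lambda w_i^c)$. The sum of these bounds over $i\ge0$ tends to $0$ as $\lambda\to\infty$.

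Add a light vertex at $y\in\Lambda_n$, and let $j=O(\log\log n)$ be minimal with $s_j^d\ge n$. For $\rho\ge s_0$, the infection passes through
$$U_0(0),\dots,U_j(0),\ U_j(y),\dots,U_0(y).$$
The added vertex has in expectation at least $c\lambda$ neighbours in $U_0(y)$, and its threshold is typically at most $C\lambda^\theta$. It is thus infected by round $2j+2$, with probability tending to $1$ as $\lambda\to\infty$, uniformly in $n$ and $y$. ∎

For the rest of this subsection, let $d\ge2$, $q\le1/3$, and let $\lambda$ be large. Vertices of degree at most $3$ then have threshold $1$.

A *fuse* for a box $z$ is a set of at most $R_0$ vertices, all of weight at most $R_0$ and within distance $R_0$ of $z$, with the following property. It contains a vertex of degree at most $2$, the *entrance*, such that the process started from the entrance and confined to the set activates $z$. This takes at most $R_0$ rounds.

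**Lemma 10.** *There are $g,R_0>0$ such that a given box is deep and has a fuse with probability at least $2g$.*

*Proof.* Take a realisation in which $o$ is deep. Inside $o$, add a binary tree of non-light vertices with $\sum_u\deg(u)$ leaves, where $u$ ranges over the light vertices in $o$. Join each leaf to one such $u$, so that the degree of every $u$ doubles. Add no other edges.

The root has degree $2$. It infects the whole tree, which then activates $o$. All other degrees are unchanged, so the infection continues along an infinite path of boxes that were good. Far from $o$, these boxes are still good. Hence the root activates a deep box of the modified graph, using finitely many vertices.

Since $0<\varphi<1$ and an added vertex has finite expected degree, the prescribed pattern of edges has positive conditional probability. By the Mecke formula, $G$ itself has this form with positive probability. There are countably many boxes and integers $R_0$, so translation invariance gives the claim. ∎

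**Proposition 11.** *Under any of the conditions (A), (B), (C) of Theorem 2, the process fills $\Lambda_n$ in time $(\log n)^C$.*

*Proof.* Put $R=(\log n)^{C_1}$, $M=R^{C_2}$ and $D_0=M^{C_3}$, where the $C_i$ are large constants.

**Terminals.** Let $\mathcal Z$ be a cubic sublattice of boxes with spacing between $3M$ and $4M$. For $z\in\mathcal Z$, let $G_z$ be the graph induced on the vertices of weight at most $M$ within distance $M$ of $z$. Call $z$ *faithful* if every vertex within distance $2R$ of $z$ lies in $G_z$ together with all its neighbours. By Section 4.2, this fails with probability at most $CR^dM^{-c}\le1/R$.

Call $z$ a *terminal* if, in $G_z$, it is $R$-deep and has a fuse. Sites are terminals independently, each with probability at least $g$. At each terminal we fix a fuse and a light vertex in $z$, the *exit*, by a rule that depends only on $G_z$.

**Tasks.** Fix a target box $y$, and let $e$ be the direction from $o$ to $y$. An *extension* $\pi$ of $G$ consists of:

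- finitely many added vertices of weight greater than $M$, called *hubs*, with their random edges;
- finitely many *forced edges*, whose endpoints are hubs, or entrances or exits of specified sites. A forced edge is omitted if one of its sites is not a terminal.

A *task* is a triple $(a,b,\pi)$, where $a,b$ are boxes with $\langle b-a,e\rangle\ge|b-a|/2$. It *fails in time $t$* if $a$ and $b$ are $R$-deep in $G$, but in the extended graph the process started from the light vertices of $a$ does not activate $b$ within $t$ rounds.

We start with $(o,y,\emptyset)$. A task is *short* if $|a-b|\le D_0$. For any other task, put
$$Y=|a-b|^d,\qquad s=|a-b|^\gamma,\qquad w=Y^{\gamma^2/(\beta-1)},$$
$$B^-=B(a+se,s/10),\qquad B^+=B(b-se,s/10).$$
For a hub $u$, put $s_u=w_u^{(1+\eta)/d}$ and $P^\pm(u)=B(x_u\pm s_ue,s_u/10)$. In cases (B) and (C) we have $\theta<1$, and we choose $\eta>0$ with $1+\eta<\beta-1$ and $1-\eta(\alpha-1)>\theta$. The constant $\gamma<1$ is close to $1$.

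We use the following routes, in which $w_u\in[w,2w]$ and $w_{u'}\in[Y/w,2Y/w]$:

- (A) $a\leadsto$ an exit in $B^-$ $\to$ an entrance in $B^+\leadsto b$.
- (B) $a\leadsto$ exits in $P^-(u)$ $\to$ $u\in B^-$ $\to$ an entrance in $B^+\leadsto b$.
- (C) $a\leadsto$ exits in $P^-(u')$ $\to$ many $u'\in B^-$ $\to$ $u\in B^+$ $\to$ an entrance in $P^+(u)\leadsto b$.

Each $\to$ takes one round, and each $\leadsto$ is a subtask. We select the central object first, which is the edge in (A) and the vertex $u$ otherwise, and then work outwards. The extension of a subtask consists of $\pi$ and of the hubs and edges selected on the way to it.

An entrance counts as a candidate only if it is *clean*, meaning that no hub has an edge to its fuse other than the edge prescribed by the route. Up to constants, the numbers of candidates are as follows.

| Candidates | Number |
|---|---|
| edges from exits in $B^-$ to entrances in $B^+$ | $Y^{2\gamma-\alpha}M^{-2d}$ |
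| vertices $u$ in $B^\pm$ | $Y^{\gamma-\gamma^2}$ |
| entrances in $B^+$ adjacent to $u\in B^-$ | $Y^{\gamma-\alpha}w^\alpha M^{-d}$ |
| vertices $u'\in B^-$ adjacent to $u\in B^+$ | $Y^{\gamma+\gamma^2+1-\beta}$ |
| exits or entrances in $P^\pm(v)$ adjacent to a hub $v$ | $w_v^{1-\eta(\alpha-1)}M^{-d}$ |

At $\gamma=1$, the exponents of $Y$ in the first and third rows are $2-\alpha$ and $1-\alpha/\alpha_*$. The exponent in the fourth row, after division by $w^\theta$, is $(\theta_*-\theta)/(\beta-1)$. These are positive in cases (A), (B) and (C), respectively. So for $\gamma$ close to $1$ and $C_3$ large, every entry that we use is at least $Y^c$. Where candidates must infect a hub $v$, the entry is at least $w_v^\theta Y^c$.

All shifts $s_u,s_{u'}$ are $o(s)$; in case (C) this uses $\beta<3$, so that $Y/w\le w$. The new endpoints are therefore within distance $s/5$ of $a+se$ or $b-se$. Hence subtasks are again tasks. By induction, all tasks that arise have the following properties.

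(T1) A subtask has length at most $|a-b|^{\sqrt\gamma}$, so the recursion has depth $O(\log\log n)$. Each generation adds at most two hubs. Their weights are at least $Y^{c_0}$, where $c_0>0$ depends only on $\alpha,\beta,\theta$.

(T2) The slabs $\{x:\langle a,e\rangle\le\langle x,e\rangle\le\langle b,e\rangle\}$ are nested, and every hub $v$ of $\pi$ is at distance at least $s_v/2$ from the current slab. New terminals lie strictly inside the slab, so each site carries at most one forced edge.

By (T1) and (T2), a fuse in the slab is clean with probability $1-o(1)$, independently for different fuses given the graphs $G_z$. So cleanliness does not affect the table. By Chernoff bounds, with probability at least $1-1/R$ the number of candidates is at least a constant multiple of the entry; for the first row, condition on the graphs $G_z$ first. With the same probability, a given hub $v$ has degree at most $2\kappa\lambda w_v$.

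**Short tasks.** By Lemma 7(b), except with probability $CR^{-c}$, if $a$ and $b$ are $R$-deep then they are joined in $G$ by a path of at most $CD_0$ good boxes.

Consider a hub $v$ of weight greater than $D_0^{2d+2d/\eta}$. By (T2), it is at distance at least $s_v/4$ from $B(a,CD_0)$. So it has in expectation at most $CD_0^dw_v^{-\eta}\le CD_0^{-d}$ random edges to vertices of $G$ in this ball. By (T1), the number of remaining hubs is at most a constant $K_0$ that does not depend on $\lambda$. Take $\lambda$ with $\xi\kappa\lambda\ge K_0+1$. By Lemma 5, a short task fails in time $t_0=CD_0$ with probability at most $f_0=CR^{-c}$.

**Other tasks.** Suppose that every subtask fails in time $t$ with probability at most $f$. Allow $t$ rounds for each $\leadsto$, one round for each $\to$, and $R_0$ rounds for a fuse. We define failure of a candidate as follows.

- A candidate on the side of $a$ fails if $a$ is $R$-deep but does not infect it in the allowed time.
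- An entrance fails if $b$ is $R$-deep but is not activated in the allowed time from the other end of the prescribed edge.
- A central candidate fails if either half of its route fails in this sense.

Consider one selection, with table entry $N$. Let $f'$ bound the probability that a candidate fails once it has been included in the extension. Then the expected number of failing candidates is at most $CNf'$. For vertices this is the Mecke formula. For edges, condition on the presence of the edge, which amounts to forcing it, and note that all relevant edge probabilities agree up to constants. Here we also use that a box which is $R$-deep after adding a hub or a long edge was $R$-deep before.

By Markov's inequality, at least $cN$ candidates succeed, except with probability $C(f'+1/R)$. If these candidates have to infect a hub, then their number exceeds its threshold.

An exit or a clean entrance at a faithful terminal can fail only if the corresponding subtask fails. Indeed, the terminal is $R$-deep in $G$. Moreover, a clean entrance has degree at most $3$, and the other degrees in its fuse are unchanged. So $f'\le f+1/R$ for the outermost selections.

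At most three selections are nested. Hence the task fails in time $2t+R_0+3$ with probability at most $C(f+1/R)$, where $C$ does not depend on $C_1$. After $O(\log\log n)$ generations, the time is polylogarithmic and the failure probability is at most $(\log n)^CR^{-c}$. For large $C_1$ this tends to $0$, which proves (5). ∎

For $\theta=1$, the exits in $P^-(u)$ are too few to infect $u$. We must use a constant fraction of its neighbourhood, and this limits the depth of the recursion.

**Proposition 12.** *If $\theta=1$ and $\alpha<\alpha_*$, then the process fills $\Lambda_n$ in time $n^\varepsilon$.*

*Proof.* We follow route (B) with $R=\log n$ and $D_0=n^{\varepsilon/2}$. The depth is now at most a constant $j_0$ that does not depend on $\lambda$. If $\xi\kappa\lambda\ge j_0+1$, then Lemmas 5 and 7 show that short tasks fail in time $CD_0$ with probability $o(1)$.

We redefine $s_u=(w_u/A)^{1/d}$ and
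$$P^-(u)=\{x:|x-x_u|^d\le Aw_u,\ \langle x_u-x,e\rangle\ge s_u\}.$$
The constant $A$ is independent of $\lambda$, and so large that $u$ has in expectation at least $0.45\kappa\lambda w_u$ light neighbours in $P^-(u)$. The subtasks on the side of $a$ are $(a,z,\pi+u)$ for all boxes $z$ meeting $P^-(u)$.

Properties (T1) and (T2) still hold. A hub is adjacent to a given vertex of a fuse in the slab with probability at most $\varphi(4^dAR_0)<1$. So fuses are clean with probability bounded below, and the selections of $u$ and of the entrance work as before.

It remains to infect $u$. Suppose that subtasks fail with probability at most $f$. Then the following hold.

- Whp $\deg(u)\le1.05\kappa\lambda w_u$, and $u$ has at least $0.4\kappa\lambda w_u$ light neighbours in $P^-(u)$.
- By (4) and the ergodic theorem, whp the boxes that meet $P^-(u)$ and are not deep in $G$ contain at most $C(d)A\sqrt{\varepsilon_\lambda}\,\lambda w_u$ vertices. This is at most $0.02\kappa\lambda w_u$ for large $\lambda$. By stationarity, the convergence is uniform in $x_u$.
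- By (4) and Markov's inequality, the boxes whose subtasks fail contain at most $0.02\kappa\lambda w_u$ vertices, except with probability $C\sqrt f$.

If all three events hold and $a$ is $R$-deep, then at least $0.36\kappa\lambda w_u\ge\deg(u)/3$ neighbours of $u$ are infected in time. So the task fails with probability at most $C\sqrt f+o(1)$. After $j_0$ generations this is still $o(1)$, and the time is at most $CD_0\le n^\varepsilon$. ∎

### 5.3. Upper bounds on the speed

From now on, $d\ge1$ and $q,\lambda,\rho>0$ are arbitrary.

**Proposition 13.** *Whp $S(n)\ge c\log\log n$. If $\theta>3-\beta$, then whp $S(n)\ge c\log n/\log\log n$.*

*Proof.* By (3), for a large constant $k$ the expected number of edges from $B(0,s)$ to the complement of $B(0,s^k)$ is $O(1/s)$. Apply the Borel–Cantelli lemma to the radii $s_i=2^{k^i}$. Almost surely there is an $i_0$ such that, for every $t$, the infection lies inside $B(0,s_{i_0+t})$ in round $t$. This proves the first statement.

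For the second, let $\psi(w)=1$ if $w<C\log n$, and $\psi(w)=C'w^{-\theta}$ otherwise. For suitable constants, whp $1/r(v)\le\psi(w_v)$ for all $v\in\Lambda_n$. Every infected vertex $v$ outside $B_0$ satisfies
$$1\le\frac{\text{number of neighbours of }v\text{ infected before }v}{r(v)}.$$
Suppose that $S(n)\le t$. Iterate this inequality, starting from an earlier infected neighbour of a vertex outside $\Lambda_n$ that is infected in round $S(n)$. This gives
$$1\le Z:=\sum\prod_{i=1}^{k-1}\psi(w_{v_i}).$$
The sum is over all self-avoiding paths $v_0,\dots,v_k$ with $k\le t$ that start in $B_0$ and contain an edge of length at least $n^{1/d}/(2t)$.

Choose $\zeta\in(0,\zeta_*)$ with $2+\zeta-\theta<\beta-1$. Integrate over the positions using (2), with exponent $\zeta$ for the long edge and exponent $0$ for the others. Each inner vertex contributes a factor of at most $C\,\mathbb E[W^{2+\zeta}\psi(W)]\le(\log n)^C$. The two ends contribute constants. Thus
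$$\mathbb EZ\le Ct^2(\log n)^{Ct}\big(n/(2t)^d\big)^{-\zeta},$$
which tends to $0$ for $t=c\log n/\log\log n$. ∎

Let $N_\ell(v)$ count the neighbours of $v$ at distance in $(2^{\ell-1},2^\ell]$, or in $[0,1]$ if $\ell=0$. Let $\deg^+_\ell(v)$ count the neighbours within distance $2^\ell$ whose first coordinate is larger than that of $v$. Call $v$ *$\ell$-exposed* if
$$N_\ell(v)\ge\max\Big\{1,\ \frac{q\deg_\ell^+(v)^\theta}{2(\ell+1)^2}\Big\}.$$
Note that $\sum_{\ell\ge0}1/(2(\ell+1)^2)<1$. Hence every infected vertex $v$ outside $B_0$ has, for some $\ell$ at which it is exposed, an earlier infected neighbour within distance $2^\ell$.

**Lemma 14.** *Let $\alpha>\max\{2,\alpha_*\}$ and $\theta>\theta_*$. For large $\ell$, a cube $Q$ of level $\ell$ contains an $\ell$-exposed vertex with probability at most $2^{-c\ell}$.*

*Proof.* Put $Y=2^{\ell d}$ and $\bar w=Y^{(1+\eta)/(\beta-1)}$, where $\eta>0$ is small. Except with probability $CY^{-\eta}$, all weights in $3Q$ are at most $\bar w$.

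First consider vertices of weight at most $Y^\eta$. By (1), the expected number of edges of length in $(2^{\ell-1},2^\ell]$ between such vertices in $Q$ and vertices of weight at most $\bar w$ is at most
$$CY^{2-\alpha+\alpha\eta}\,\mathbb E[W^\alpha;W\le\bar w]\le Y^{O(\eta)}\big(Y^{2-\alpha}+Y^{1-\alpha/\alpha_*}\big)\le Y^{-c}.$$

Now let $v$ have weight $w\in[Y^\eta,\bar w]$. Our assumptions give $(\beta-2)^2>1-\theta$ and $(\alpha-1)(\beta-2)>1$, so $\zeta_*(\beta-2)>1-\theta$. For $\zeta$ close to $\zeta_*$ and $\eta$ small, (3) yields
$$\mathbb E N_\ell(v)\le Cw^\theta\,\bar w^{1-\theta+\zeta}Y^{-\zeta}\le w^\theta Y^{-c}.$$
On the other hand, $\mathbb E\deg_\ell^+(v)\ge cw$. Both variables are Poisson, and $w^\theta\ge Y^{\eta\theta}$. So $v$ is exposed with probability at most $\exp(-Y^c)$, and a union bound completes the proof. ∎

**Proposition 15.** *If $\alpha>\max\{2,\alpha_*\}$ and $\theta>\theta_*$, then whp $S(n)\ge cn^{1/d}$.*

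*Proof.* Let $\mathcal B$ consist of the cubes of level $\ell\ge\ell_0$ that contain an $\ell$-exposed vertex. Membership depends only on the graph induced on $3Q$, so $\mathcal B$ is sparse by Lemma 14. Take $H=3$, $\delta_0=1/2$ and $\ell_0$ large. By Lemma 4, whp $\mathcal A(0,n^{1/d})$ holds.

Trace the infection backwards from a vertex outside $\Lambda_n$ that is infected in round $S(n)$. We obtain a sequence of points that leads from outside $\Lambda_n$ to $B_0$ in at most $S(n)$ steps. Each step either has length at most $2^{\ell_0}$, or goes from a cube $Q\in\mathcal B$ to $3Q$.

Among all sequences of points with these properties, choose one with the fewest steps. It uses no cube twice, since otherwise we could pass directly from the start of the first use to the end of the second. Join the origin to this sequence by a segment, and let $D\ge n^{1/d}$ be the length of the resulting polygonal curve. Then $D\le\rho+2^{\ell_0}S(n)+D/2$. ∎

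### 5.4. Shielding by hubs

**Proposition 16.** *If $\theta=1$ and $\alpha>2$, then whp $S(n)\ge n^c$.*

In this subsection, "infected" means infected before round $S(n)$. All such vertices lie in $V_n:=V\cap\Lambda_n$.

Put $U(u)=B(x_u,(Aw_u)^{1/d})$. We choose the constant $A\ge1$ so that an added vertex $u$ has in expectation at most $q\kappa\lambda w_u/8$ neighbours that lie outside $U(u)$ or have weight greater than $A$. Let $X(u)$ be the set of vertices in $V_n\cap U(u)$ of weight at most $A$, and put $\sigma=q\kappa\lambda/4$.

By Chernoff bounds, whp all weights in $V_n$ are at most $n$ and the following statements hold.

(R1) For every ball $B$ and every $y\ge1$, at most $C(\operatorname{Vol}(B)y^{1-\beta}+\log n)$ vertices in $V_n\cap B$ have weight at least $y$.

(R2) Every $u\in V_n$ with $w_u\ge\log^2n$ lies outside $B_0$, and it can be infected only after at least $\sigma w_u$ vertices of $X(u)$.

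For (R1), it suffices to consider integer centres and dyadic radii and weights. For (R2), we use that $\deg(u)\ge\kappa\lambda w_u/2$, and that at most $\sigma w_u$ neighbours of $u$ are too heavy or too far away.

**Claim 17.** *If $a_1>0$ is small enough, then whp either $S(n)>n^{a_1}$ or some vertex of weight at least $n^{2a_1}$ is infected.*

*Proof.* Suppose that neither holds. Start at a vertex outside $\Lambda_n$ that is reached in round $S(n)$, and repeatedly move to the nearest earlier infected neighbour. Some step has length at least $Y^{1/d}$, where $Y=2^{-d}n^{1-da_1}$. The vertex $v$ at which this step starts has at least $r(v)$ neighbours in $V_n$ that are this far away and have weight below $n^{2a_1}$.

Hence $Z\ge1$, where $Z$ is the sum of $1/r(v)$ over all ordered adjacent pairs $(u,v)$ with $u\in V_n$, $w_u<n^{2a_1}$ and $|x_u-x_v|^d\ge Y$. For an added pair that is joined by an edge, $\deg(v)-1$ is Poisson with mean $\kappa\lambda w_v$. So $\mathbb E[1/r(v)]\le C/w_v$. Choose $1<\zeta<\min\{\alpha,\beta\}-1$. By (2),
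$$\mathbb EZ\le Cn^{1+2a_1(1+\zeta)}\,\mathbb E[W^\zeta]\,Y^{-\zeta},$$
which tends to $0$ for small $a_1$. ∎

Put $\eta_0=(\beta-2)/(2\beta-2)$. Given $a_i$ and $\eta_{i-1}$, define
$$k_i=\Big\lceil\frac4{a_i(\beta-2)}\Big\rceil,\quad \eta_i=\min\Big\{\frac{\eta_{i-1}}4,\frac1{2k_i}\Big\},\quad h_i=n^{2a_{i+1}},\quad Y_i=h_i^{\frac{2\alpha+d+1}{\alpha-2}},$$
where $a_{i+1}>0$ is chosen so small that

$$Y_ih_i^{\alpha+d+1}\le n^{a_i\eta_i}.\tag{6}$$

We will use only boundedly many values of $i$. Call $v$ an *$i$-rival* of $u$ if
$$w_v\ge\max\{w_u,|x_u-x_v|^d\}^{1-\eta_i}.$$
An *$i$-pioneer* is an infected vertex of weight at least $n^{a_i}$ that has no $i$-rival infected in an earlier round.

**Claim 18.** *Whp the following holds. Starting from any infected vertex of weight at least $n^{2a_i}$, and repeatedly moving to an earlier infected $i$-rival, one reaches an $i$-pioneer in fewer than $k_i$ moves.*

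*Proof.* Since $(1-\eta_i)^{k_i}\ge1/2$, the weights stay at least $n^{a_i}$ during the first $k_i$ moves. As $(1-\eta_i)(\beta-1)\ge\beta/2$, a vertex of weight $w$ has in expectation at most
$$\lambda\int\max\{w,|x|^d\}^{-\beta/2}\,dx\le Cw^{-(\beta-2)/2}$$
rivals other than itself. The vertices visited are distinct. So the expected number of possible sequences with $k_i$ moves is at most $Cn^{1-a_ik_i(\beta-2)/2}\le C/n$. ∎

Let $u\in V_n$ have weight $w\ge n^{a_i}$. We abbreviate $U=U(u)$, $h=h_i$, $Y=Y_i$ and $\eta=\eta_i$. An edge $vv'$ within $V_n$ is *unusual* for $u$ if $v\in2U$, $w_v<h$, and one of the following holds:

- $w_{v'}<h$ and $|x_v-x_{v'}|^d\ge Y$;
- $v'$ lies outside $3U$ and is not an $i$-rival of $u$.

**Claim 19.** *Whp every such $u$ has at most $Cw/(Yh^{d+1})$ unusual edges.*

*Proof.* Condition on a vertex set satisfying (R1). There are at most $Cw$ choices for $v$. Summing over dyadic shells, each has in expectation at most $Ch^{2\alpha}Y^{1-\alpha}$ edges of the first kind.

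For the second kind, group the vertices $v'$ by the dyadic scales $Z$ of $|x_{v'}-x_u|^d$ and $y$ of $w_{v'}$. We have $Z\ge w$ and $y\le CZ^{1-\eta}$, and $v'$ is at distance at least $cZ^{1/d}$ from $v$. The expected number of these edges at $v$ is at most
$$Ch^\alpha\sum_Z\sum_y\big(Zy^{1-\beta}+\log n\big)(y/Z)^\alpha\le Ch^\alpha\sum_ZZ^{-\eta}\le Ch^\alpha w^{-\eta},$$
where we used $\alpha>2$ and $\beta>2$.

By the definition of $Y$ and by (6), the total expectation is at most $Cw/(Yh^{d+1})$. This bound is at least a positive power of $n$, and the edges are independent. A Chernoff bound and a union bound over $u$ finish the proof. ∎

**Claim 20.** *Whp the following holds. If $S(n)\le h_i$ and $u$ is an $i$-pioneer, then $4U(u)$ contains an $(i+1)$-pioneer of weight at most $Cw_u^{1-\eta_i}$.*

*Proof.* Suppose first that no vertex in $3U$ of weight at least $h$ is infected before $u$. Take a vertex in $U$ that is infected before $u$. Move to earlier infected neighbours at distance less than $Y^{1/d}$ for as long as possible.

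This walk has at most $h$ steps, so by (6) it stays in $2U$. It ends either in $B_0$, or at a vertex $v$ with an earlier infected neighbour $v'$ at distance at least $Y^{1/d}$. In the latter case $vv'$ is unusual. Indeed, $w_v<h$, and if $w_{v'}\ge h$ then $v'$ lies outside $3U$ and is not a rival of the pioneer $u$.

By (R1) and Claim 19, the number of vertices in $U$ infected before $u$ is therefore at most
$$Ch^dY\Big(1+\frac w{Yh^{d+1}}\Big)=o(w).$$
This contradicts (R2).

So some vertex in $3U$ of weight at least $h=n^{2a_{i+1}}$ is infected before $u$. Apply Claim 18 to it, with index $i+1$. All vertices visited are infected before $u$, so none of them is an $i$-rival of $u$.

Suppose that a move starts in $4U$ and has length $Z^{1/d}$, where $Z\ge w^{1-\eta/2}$. Its endpoint has weight at least $Z^{1-\eta/4}$ and lies within distance $C\max\{Z,w\}^{1/d}$ of $u$. Since $Z^{1-\eta/4}\ge\max\{Z,w\}^{1-3\eta/4}$, it would be an $i$-rival of $u$, which is impossible. Hence all the boundedly many moves have length $o(w^{1/d})$, and the final vertex lies in $4U$. It is not an $i$-rival of $u$, so its weight is at most $Cw^{1-\eta}$. ∎

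The last claim says that this nesting cannot continue for long.

**Claim 21.** *There is a constant $K$ such that whp no $(K+1)$-pioneer $u$ satisfies $U(u)\subseteq\bigcap_{j=1}^K5U(u_j)$ for distinct vertices $u_1,\dots,u_K\in V_n$ of weight greater than $A$.*

*Proof.* We use the notation above with $i=K+1$. Each $u_j$ is joined to each vertex of $X(u)$ with probability at least $p=c_1(5^dA)^{-\alpha}$. Call $v\in X(u)$ *exceptional* if it satisfies one of the following:

1. it has fewer than $pK/2$ neighbours among the $u_j$;
2. it is an endpoint of an unusual edge;
3. it has a neighbour in $V_n\cap3U$ that has weight at least $h$ and is not a rival of $u$;
4. it has at least $qpK/2$ neighbours within distance $Y^{1/d}$.

We bound each class simultaneously for all choices of $u,u_1,\dots,u_K$. There are only polynomially many such choices. The constants for classes 1 and 4 do not depend on $K$.

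Given $V$, vertices belong to class 1 independently, each with probability at most $e^{-pK/8}$. So whp this class has at most $Ce^{-pK/8}w$ members. Class 2 has $o(w)$ members by Claim 19.

For class 3, condition on $V$. By (R1), a vertex $v'$ of weight at least $h$ has in expectation at most $Cw_{v'}$ neighbours in $X(u)$. Again by (R1), the relevant vertices $v'$ have total weight at most $C(wh^{2-\beta}+w^{1-\eta}\log n)=o(w)$. By a Chernoff bound, whp class 3 has at most $\sigma w/4$ members.

For class 4, Markov's inequality shows that the vertices of weight at most $A$ with this property have density at most $C/K$. Divide space into cells of side $Y^{1/d}$. By (R1), we may truncate the number of such vertices of $V_n$ in each cell at $CY$. The truncated counts split into $3^d$ independent families. By Hoeffding's inequality, whp every cube that meets $\Lambda_n$ and consists of $k$ cells, where $n^{a_i}\le kY\le Cn$, contains at most $CkY/K$ such vertices. Here $k\ge n^{a_i/2}$ by (6), so the union bound is valid. Thus class 4 has at most $Cw/K$ members.

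For large $K$, fewer than $\sigma w$ vertices are exceptional. Let $v\in X(u)$ be any other vertex, and suppose that $u$ is a pioneer. A neighbour of $v$ that is infected before $u$ is not a rival of $u$. Since $v$ is not in class 2 or 3, this neighbour lies within distance $Y^{1/d}$ of $v$. Since $v$ is not in class 1 or 4, there are fewer than $qpK/2\le r(v)$ such neighbours. So $v$ is not infected before $u$, which contradicts (R2). ∎

*Proof of Proposition 16.* Suppose that $S(n)\le h_K$, and note that $h_K\le\min\{n^{a_1},h_1,\dots,h_K\}$. Claims 17 and 18 give a $1$-pioneer $u_1$. Claim 20 then gives $i$-pioneers $u_i$ for $i\le K+1$, with $u_{i+1}\in4U(u_i)$ and $w_{u_{i+1}}=o(w_{u_i})$. These vertices are distinct, and $5U(u_{i+1})\subseteq5U(u_i)$. This contradicts Claim 21. ∎

## 6. Threshold and speed of the process: Proof of Theorems 1 and 2

*Proof of Theorem 1.* (i) Let $q>1/2$, and infect vertices one at a time. Each infection strictly decreases the number of edges between infected and uninfected vertices. This number is almost surely finite at the start.

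(ii) Let $q<1/2$, and let $\lambda$ be large. By Lemma 7(a), the box $o$ is deep with positive probability. In that case, Lemma 5 shows that infinitely many vertices are infected.

(iii) Let $\deg^+(v)$ count the neighbours to the right of $v$. Call $x$ a *wall* if every vertex $v$ to the right of $x$ has fewer than $\max\{1,q\deg^+(v)^\theta\}$ neighbours in $(-\infty,x]$.

Let $E_s$ be the event that this condition, for $x=0$, holds for all $v$ with $x_v>s$. If $E_s$ fails, then for some $\ell$ with $2^\ell>s$ the interval $[0,2^\ell]$ contains an $\ell$-exposed vertex. By Lemma 14, $\Pr[E_s]>0$ for large $s$. The event $E_s$ is independent of the event that $(0,s]$ contains no vertex. So $0$ is a wall with positive probability.

By ergodicity, there is almost surely a wall to the right of $B_0$. By symmetry, there is a reflected wall to the left of $B_0$. No vertex can be the first to become infected beyond these two walls. ∎

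*Proof of Theorem 2.* By the law of large numbers, whp $T_\varepsilon(n)\ge S((1-\varepsilon)n/2)$. The lower bounds therefore follow from Proposition 13 in cases (I) and (II), from Proposition 16 in case (III), and from Proposition 15 in case (IV). The upper bounds are Propositions 9, 11, 12 and 8, respectively. ∎

## 7. Concluding remarks

For thresholds that grow with the degree, geometry allows a cascade to persist where tree-like networks would stop it. At the same time, the speed of the cascade cannot be read off from graph distances. Long ties help in the situations listed in Theorem 2, while in phase (IV) they change the time by at most a constant factor.

Several questions remain open. We have not determined the exponents in (II) and (III), or the behaviour on the phase boundaries. For $\theta=1$ and $1/3<q<1/2$, a single infected neighbour cannot start an outbreak that branches, so we expect the fast phases to shrink. Our lower bounds and Proposition 8 remain valid in that range. Finally, it would be interesting to know whether Theorem 2 holds at every density at which a global cascade is possible.

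## References

[1] H. Amini, N. Fountoulakis, Bootstrap percolation in power-law random graphs, *J. Stat. Phys.* 155 (2014).

[2] P. Antal, A. Pisztora, On the chemical distance for supercritical Bernoulli percolation, *Ann. Probab.* 24 (1996).

[3] N. Berger, A lower bound for the chemical distance in sparse long-range percolation models, arXiv:math/0409021.

[4] M. Bierwirth, J. Lengler, Stable boundaries of opinion dynamics in heterogeneous spatial complex networks, arXiv:2603.09485.

[5] M. Biskup, On the scaling of the chemical distance in long-range percolation models, *Ann. Probab.* 32 (2004).

[6] K. Bringmann, R. Keusch, J. Lengler, Geometric inhomogeneous random graphs, *Theoret. Comput. Sci.* 760 (2019).

[7] K. Bringmann, R. Keusch, J. Lengler, Average distance in a general class of scale-free networks with underlying geometry, arXiv:1602.05712.

[8] E. Candellero, N. Fountoulakis, Bootstrap percolation and the geometry of complex networks, *Stochastic Process. Appl.* 126 (2016).

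[9] D. Centola, M. Macy, Complex contagions and the weakness of long ties, *Amer. J. Sociol.* 113 (2007).

[10] J. T. Cox, A. Gandolfi, P. Griffin, H. Kesten, Greedy lattice animals I: upper bounds, *Ann. Appl. Probab.* 3 (1993).

[11] N. Detering, T. Meyer-Brandis, K. Panagiotou, D. Ritter, Managing default contagion in inhomogeneous financial networks, arXiv:1610.09542.

[12] R. Ebrahimi, J. Gao, G. Ghasemiesfeh, G. Schoenebeck, Complex contagions in Kleinberg's small world model, arXiv:1408.2159.

[13] H. Finner, A generalization of Hölder's inequality and some probability inequalities, *Ann. Probab.* 20 (1992).

[14] J.-B. Gouéré, R. Marchand, Continuous first-passage percolation and continuous greedy paths model: linear growth, *Ann. Appl. Probab.* 18 (2008).

[15] M. Granovetter, Threshold models of collective behavior, *Amer. J. Sociol.* 83 (1978).

[16] J. Gravner, D. Griffeath, Threshold growth dynamics, *Trans. Amer. Math. Soc.* 340 (1993).

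[17] H. Kesten, Aspects of first passage percolation, *Lecture Notes in Math.* 1180, Springer, 1986.

[18] C. Koch, J. Lengler, Bootstrap percolation on geometric inhomogeneous random graphs, arXiv:1603.02057.

[19] J. Komjáthy, J. Lapinskas, J. Lengler, U. Schaller, Four universal growth regimes in degree-dependent first passage percolation on spatial random graphs I, arXiv:2309.11840; and the companion paper, *Electron. J. Probab.* 29 (2024).

[20] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[21] M. Lelarge, Diffusion and cascading behavior in random networks, arXiv:1012.2062.

[22] S. Morris, Contagion, *Rev. Econom. Stud.* 67 (2000).

[23] Á. Timár, Boundary-connectivity via graph theory, *Proc. Amer. Math. Soc.* 141 (2013).

[24] D. J. Watts, A simple model of global cascades on random networks, *Proc. Natl. Acad. Sci. USA* 99 (2002).
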